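\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title[Shooting without uniqueness for $p$-Laplacian Neumann problems]
{Multiple positive solutions of $p$-Laplacian Neumann problems:
a short proof by shooting without uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J92, 34B15, 34C10, 35B09.}
\keywords{$p$-Laplacian, Neumann boundary conditions, radial solutions,
shooting method, Picone identity.}

\begin{abstract}
Let $1<p<\infty$ and let $\Omega\subset\R^N$ be a ball or an annulus.
Boscaggin, Colasuonno and Noris proved that the problem
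\[
-\Delta_p u=f(u),\quad u>0\ \text{ in }\Omega,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega
\]
has radial solutions crossing the equilibrium $u\equiv1$ a prescribed number of
times, whatever the growth of $f$ at infinity. We give a short and elementary
proof of their theorem. It needs no uniqueness or continuous dependence for the
singular Cauchy problem, no maximum principle and no generalized trigonometric
functions, and it applies when $f$ is merely continuous. The same argument
yields their second theorem, on pairs of solutions in large domains, under a
condition on the width of the domain alone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Assumptions and main results}
This paper is concerned with radial solutions of the Neumann problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega.
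\end{cases}
\end{equation}
Here $1<p<\infty$, $N\ge1$, and $\Omega\subset\R^N$ is the annulus
$\{R_1<|x|<R_2\}$ with $R_1>0$, or the ball $\{|x|<R_2\}$, in which case we put
$R_1=0$. Solutions are weak solutions of class $C^1(\overline\Omega)$, and radial
functions are regarded as functions of $r=|x|$. We write
$\varphi_p(s):=|s|^{p-2}s$ and $p':=p/(p-1)$, so that
$\varphi_p^{-1}=\varphi_{p'}$.

Our standing hypotheses on the nonlinearity are:
\begin{itemize}
\item[$(f_{\rm eq})$] $f\in C([0,\infty))$ vanishes at $0$ and $1$, is negative
on $(0,1)$ and is positive on $(1,\infty)$;
\item[$(f_0)$] $\liminf_{s\to0^+}f(s)/s^{p-1}>-\infty$.
\end{itemize}
Let $0=\lambda_1^\rad<\lambda_2^\rad<\dots$ be the radial Neumann eigenvalues of
$-\Delta_p$ in $\Omega$ (see Section~\ref{sec:eigen}). The main result is the
following.

\begin{theorem}\label{th:main}
Assume $(f_{\rm eq})$, $(f_0)$ and, for some integer $k\ge1$,
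\begin{equation}\label{f1}
\liminf_{s\to1}\frac{f(s)}{\varphi_p(s-1)}>\lambda_{k+1}^\rad.
\end{equation}
Then for each $j=1,\dots,k$ problem \eqref{main} has a non-constant radial
solution $u_j$ such that $u_j-1$ has exactly $j$ zeros in $(R_1,R_2)$. If the
lower limit in \eqref{f1} is $+\infty$, there are infinitely many non-constant
radial solutions.
\end{theorem}

The second result treats nonlinearities that are flat at $1$.

\begin{theorem}\label{th:main2}
Assume $(f_{\rm eq})$, $(f_0)$ and $\lim_{s\to1}f(s)/\varphi_p(s-1)=0$. There is
$\ell=\ell(f,p,N)>0$ with the following property. If $k\ge1$ is an integer and
$R_2-R_1>k\ell$, then for each $j=1,\dots,k$ problem \eqref{main} has two distinct
non-constant radial solutions $u_j^\pm$ such that $u_j^\pm-1$ has exactly $j$
zeros in $(R_1,R_2)$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains the main theorem of Boscaggin, Colasuonno and Noris
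\cite[Theorem 1.2]{BCN}, which also assumes that $f\in C^1((0,\infty))$ and that
the lower limits in $(f_0)$ and \eqref{f1} are limits. Theorem~\ref{th:main2}
contains \cite[Theorem 1.4]{BCN}, where the domain is required to satisfy
$R_1<\varepsilon R_2$ and $R_2>R_*(k,\varepsilon)$, with $\varepsilon\in(0,1)$
understood. Indeed, one can take $R_*(k,\varepsilon)=k\ell/(1-\varepsilon)$.
\end{remark}

For the model $f(s)=s^{q-1}-s^{p-1}$, the quotient in \eqref{f1} is asymptotic to
$(q-p)|s-1|^{2-p}$ as $s\to1$. This gives the following consequence (compare
\cite[Corollary 1.5]{BCN}).

\begin{corollary}
Let $f(s)=s^{q-1}-s^{p-1}$ with $q>p$. The number of non-constant radial solutions
of \eqref{main} is infinite if $p>2$; at least $k$ if $p=2$ and
$q-2>\lambda_{k+1}^\rad$; and at least $2k$ if $p<2$ and $R_2-R_1>k\ell$.
\end{corollary}

\subsection{Earlier literature}
Increasing solutions of supercritical Neumann problems were obtained by
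variational methods in a cone by Serra and Tilli \cite{ST}, by Bonheure, Noris and
Weth \cite{BNW} and, for $p>2$, by Colasuonno and Noris \cite{CN}. The case $p=2$
of Theorem~\ref{th:main} answers a conjecture made in \cite{BNW}. Bifurcation
arguments had covered the power nonlinearity \cite{BGT} and linearly bounded
nonlinearities \cite{MCL} before the general result was proved in \cite{BCN}.

The proof in \cite{BCN} is by shooting. The later treatments known to us
\cite{CNsurvey,BCN2} follow the same route; the hypotheses with lower limits
already appear in \cite{BCN2}. That route starts by showing that the radial Cauchy
problem is well posed. This is delicate, since the system is singular at $r=0$ and
may fail to be Lipschitz where $u=0$ or $u'=0$. It is done by a case analysis
resting on the uniqueness theorem of Reichel and Walter \cite[Theorem 4]{RW97},
which is also used in a maximum principle giving $u>0$. One then passes to polar
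coordinates built from the $p$-sine and $p$-cosine, and compares two solutions of
an angular equation whose coefficient is not integrable at the origin when
$p\le N$. The second theorem of \cite{BCN} requires, in addition, the comparison
with spirals developed by Boscaggin and Zanolin \cite{BZ}.

\subsection{Ideas of the proof and plan of the paper}
From \cite{BCN} we keep the basic plan: start from $u(R_1)\in(0,1)$, $u'(R_1)=0$,
and count half-turns around $(1,0)$ in the phase plane. The steps listed above are
replaced by three short lemmas.
\begin{itemize}
\item The intermediate value theorem holds on the set of \emph{all} solutions of
the Cauchy problem, unique or not (Lemma~\ref{lem:ivt}). Existence comes with it,
and the origin needs no separate treatment.
\item The energy gives $|u'|\le K|u|$ (Lemma~\ref{lem:energy}). This one
inequality yields positivity, the a priori bound, and the absence of oscillation
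when $u(R_1)$ is small.
\item The number of half-turns is bounded from below by Picone's identity
(Lemma~\ref{lem:sturm}), so the ordinary polar angle is enough.
\end{itemize}

These tools are classical, and our contribution is to see that they suffice.
Lemma~\ref{lem:ivt} is a form of Kneser's connectedness theorem
\cite[Chapter II]{Hartman}, proved with Tonelli's delayed approximations
\cite{Tonelli}. Nodal information has long been carried along sets of solutions
by degree theory; see for instance \cite{GMZ,Ward}. The energy identities are
standard, and the first of them is used in \cite{BGT,BCN}. The half-linear Picone
identity is found in \cite{AH,JK}. In Theorem~\ref{th:main2}, the idea of
prescribing the size of the solution at an intermediate radius comes from
\cite{BCN,BZ}.

Apart from calculus, we use only the Arzel\`a--Ascoli and Tietze theorems and the
description of the spectrum that defines $\lambda_{k+1}^\rad$.
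Sections~\ref{sec:prelim} and~\ref{sec:eigen} contain the three lemmas,
Sections~\ref{sec:proof1} and~\ref{sec:proof2} the proofs of the theorems, and
Section~\ref{sec:final} some comments.

\section{Multiplicity via shooting without uniqueness}

\subsection{Preliminaries}\label{sec:prelim}
Put $I:=[R_1,R_2]$, $L:=R_2-R_1$ and $m(r):=(r/R_2)^{N-1}$. By $(f_{\rm eq})$ and
$(f_0)$ there is $K>0$ such that $f(s)\ge-(p-1)K^ps^{p-1}$ for all $s\ge0$. Let
\[
M:=2e^{KL},\qquad \hat f(s):=f(\min\{s^+,M\}),\qquad
F(s):=\int_1^s\hat f(t)\,dt\qquad(s\in\R).
\]
The function $\hat f$ is bounded and uniformly continuous. Its primitive $F$ is
constant on $(-\infty,0]$, decreases strictly to $0$ on $[0,1]$, and increases
strictly on $[1,\infty)$. By the choice of $K$,
\begin{equation}\label{F0}
p'\big(F(0)-F(s)\big)\le K^p|s|^p\qquad\text{for all }s\in\R.
\end{equation}

On $C(I)$, with the supremum norm, consider the continuous operator
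\[
Tu(r):=-\int_{R_1}^r\varphi_{p'}\bigg(\int_{R_1}^s\Big(\frac ts\Big)^{N-1}
\hat f(u(t))\,dt\bigg)ds.
\]
Since $t/s\le1$, the inner integral is at most $(s-R_1)\sup|\hat f|$ in absolute
value. Hence all the functions $Tu$ have a common Lipschitz constant $\Lambda$.

A \emph{shot from} $a\in(0,1)$ is a function $u\in C(I)$ with $u=a+Tu$. We denote
by $S\subset C(I)$ the set of all shots. A shot from $a$ belongs to $C^1(I)$ and
satisfies
\begin{equation}\label{ode}
u(R_1)=a,\qquad u'(R_1)=0,\qquad
v(r):=m(r)\varphi_p(u'(r))=-\int_{R_1}^r m\hat f(u)\,dt.
\end{equation}
In particular $v\in C^1(I)$, and the map $u\mapsto v$ is continuous from $S$ to
$C(I)$.

\begin{lemma}\label{lem:ivt}
Let $0<\alpha<\beta<1$ and let $h:S\to\R$ be continuous. If $h$ is negative at all
shots from $\alpha$ and positive at all shots from $\beta$, then $h$ vanishes at
some shot.
\end{lemma}

\begin{proof}
The set $S'$ of shots from points of $[\alpha,\beta]$ is closed in $C(I)$. By
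Tietze's theorem, $h|_{S'}$ has a continuous extension to $C(I)$, which we still
call $h$. For $n\ge1$ and $a\in[\alpha,\beta]$, consider the delayed equation
\[
u(r)=a+Tu\big(\max\{r-L/n,\,R_1\}\big),\qquad r\in I.
\]
It gives $u=a$ on $[R_1,R_1+L/n]$. As $Tu(r)$ depends only on $u|_{[R_1,r]}$, it
then determines $u$ explicitly on each successive interval of length $L/n$. After
$n$ steps we obtain a solution $u_{n,a}\in C(I)$ that depends continuously on $a$.
This solution is $\Lambda$-Lipschitz, starts at $a$, and satisfies
\[
\|u_{n,a}-a-Tu_{n,a}\|_\infty\le\Lambda L/n.
\]
By the Arzel\`a--Ascoli theorem, for any choice of $a_n\in[\alpha,\beta]$ the
sequence $(u_{n,a_n})$ is relatively compact, and its limit points lie in $S'$.

The choices $a_n\equiv\alpha$ and $a_n\equiv\beta$ show that
$h(u_{n,\alpha})<0<h(u_{n,\beta})$ for large $n$. So there are
$a_n\in(\alpha,\beta)$ with $h(u_{n,a_n})=0$, and any limit point of $(u_{n,a_n})$
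is a shot at which $h$ vanishes.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $u$ be a shot from $a$ and let $E:=|u'|^p/p'+F(u)$. Then $E$ is non-increasing,
$m^{p'}E$ is non-decreasing, and on $I$
\begin{equation}\label{bounds}
0<E\le F(a),\qquad ae^{-KL}\le u\le ae^{KL}.
\end{equation}
\end{lemma}

\begin{proof}
For $r>R_1$ the function $w:=\varphi_p(u')=v/m$ is $C^1$, with
$w'=-\hat f(u)-(N-1)w/r$. Since $E=|w|^{p'}/p'+F(u)$, we get
\[
E'=-\frac{N-1}{r}|u'|^p\le0,\qquad
(m^{p'}E)'=\frac{p'(N-1)}{r}\,m^{p'}F(u)\ge0.
\]
The first inequality gives $E\le E(R_1)=F(a)$. By continuity $m^{p'}E>0$ just to
the right of $R_1$, so the second gives $E>0$ on $I$. Finally $E\le F(a)\le F(0)$
and \eqref{F0} yield $|u'|\le K|u|$. Thus $|(\log u)'|\le K$ as long as $u>0$,
which proves the bounds on $u$.
\end{proof}

By \eqref{bounds}, every shot satisfies $0<u<M$, so that $\hat f(u)=f(u)$.
Moreover $F(u)\le F(a)$, and therefore
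\begin{equation}\label{near1}
\text{shots from $a$ converge uniformly to $1$ as $a\to1^-$.}
\end{equation}

Since $E>0$, the $C^1$ curve $(1-u,v)$, which starts at $(1-a,0)$, avoids the
origin. In ordinary polar coordinates we can write
\[
1-u=\rho\cos\theta,\qquad v=\rho\sin\theta,\qquad\rho>0,\qquad\theta(R_1)=0,
\]
and \eqref{ode} and $(f_{\rm eq})$ give
\begin{equation}\label{theta}
\theta'=m\,\frac{(u-1)f(u)+|u'|^p}{(u-1)^2+v^2}>0\qquad\text{on }(R_1,R_2].
\end{equation}
The \emph{total angle} $\Theta(u):=\theta(R_2)$ is continuous on $S$, because the
curve depends continuously on $u$ in the uniform norm. The zeros of $u-1$ are the
points where $\theta\in\pi/2+\pi\mathbb Z$, and they are simple because $E>0$.
Two facts follow.
\begin{itemize}
\item[(A)] If $u<1$ on $I$, then $\Theta(u)<\pi/2$.
\item[(B)] If $\Theta(u)=j\pi$ for an integer $j\ge1$, then $u$ is a non-constant
radial solution of \eqref{main}, and $u-1$ has exactly $j$ zeros in $(R_1,R_2)$.
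\end{itemize}
Indeed, in (B) we have $v'=-mf(u)$ and $v(R_1)=v(R_2)=0$, which is the radial form
of the equation and of the boundary condition. The zeros are counted by
\eqref{theta}.

\subsection{Comparison with an eigenfunction}\label{sec:eigen}
The radial Neumann eigenvalues are the numbers $\lambda$ for which
\begin{equation}\label{eigen}
\big(m\varphi_p(\psi')\big)'=-\lambda m\varphi_p(\psi),\qquad
\psi'(R_1)=\psi'(R_2)=0
\end{equation}
has a solution $\psi\not\equiv0$ with $\psi,\,m\varphi_p(\psi')\in C^1(I)$. By
\cite[Theorem 1]{RW99}, they form a sequence
$0=\lambda_1^\rad<\lambda_2^\rad<\dots$ tending to infinity, and an eigenfunction
for $\lambda_{k+1}^\rad$ has exactly $k$ zeros in $(R_1,R_2)$.

\begin{lemma}\label{lem:sturm}
Let $k\ge1$ and let $u$ be a shot such that
$f(u)/\varphi_p(u-1)>\lambda_{k+1}^\rad$ wherever $u\ne1$. Then $\Theta(u)>k\pi$.
\end{lemma}

\begin{proof}
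Let $\psi$ be an eigenfunction for $\lambda:=\lambda_{k+1}^\rad$, with interior
zeros $z_1<\dots<z_k$, and put $z_0:=R_1$, $z_{k+1}:=R_2$. Wherever $u\neq1$,
define
\[
\xi:=\frac{\psi u'}{u-1},\qquad
P:=m\psi\varphi_p(\psi')-\frac{|\psi|^p\,v}{\varphi_p(u-1)}
=m\psi\big(\varphi_p(\psi')-\varphi_p(\xi)\big).
\]
Differentiating the first expression for $P$ and using \eqref{ode} and
\eqref{eigen}, we obtain Picone's identity
\[
P'=m\Big(|\psi'|^p-p\,\psi'\varphi_p(\xi)+(p-1)|\xi|^p\Big)
+m|\psi|^p\Big(\frac{f(u)}{\varphi_p(u-1)}-\lambda\Big).
\]
The first bracket is non-negative by Young's inequality. So $P$ is strictly
increasing on any interval $(z_i,z_{i+1})$ in which $u-1$ does not vanish.

Next, $P(z_0)=0$ because $\psi'(R_1)=u'(R_1)=0$. Also $P\to0$ at each of
$z_1,\dots,z_k$: there $\psi\to0$, while $\xi$ stays bounded because the zeros of
$u-1$ are simple. Hence $u-1$ vanishes in each of the $k$ intervals
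$(z_0,z_1),\dots,(z_{k-1},z_k)$.

Suppose that $\Theta(u)\le k\pi$. By \eqref{theta}, $u-1$ has no zeros besides
these $k$, and $(k-\frac12)\pi<\Theta(u)\le k\pi$. The first fact shows that $P$
increases strictly from $0$ on $(z_k,R_2]$, so $P(R_2)>0$. The second shows that
$(u-1)v=-\rho^2\sin\theta\cos\theta\ge0$ at $R_2$. Since $\psi'(R_2)=0$, this gives
$P(R_2)\le0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof1}
\begin{proof}
Fix $\alpha\in(0,e^{-KL})$. By \eqref{bounds} and (A), every shot from $\alpha$
has $\Theta<\pi/2$. By \eqref{f1}, \eqref{near1} and Lemma~\ref{lem:sturm}, there
is $\beta\in(\alpha,1)$ such that every shot from $\beta$ has $\Theta>k\pi$. For
$j=1,\dots,k$, Lemma~\ref{lem:ivt} with $h=\Theta-j\pi$ gives a shot $u_j$ with
$\Theta(u_j)=j\pi$, and (B) concludes the proof. If the lower limit in \eqref{f1}
is $+\infty$, this applies to every $k$.
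\end{proof}

\subsection{Proof of Theorem \ref{th:main2}}\label{sec:proof2}
\begin{proof}
Put $c:=\frac12\min\{F(0),F(2)\}$ and $\mu:=2^{1-N}$. The set
\[
A:=\big\{(s,t)\in\R^2:\ \mu^{p'}c\le|t|^p/p'+F(s)\le c\big\}
\]
is a compact subset of $(0,2)\times\R$ that does not contain $(1,0)$. Therefore
\[
\delta:=\mu\min_{(s,t)\in A}\frac{(s-1)f(s)+|t|^p}{(s-1)^2+|t|^{2p-2}}>0.
\]
As $\hat f=f$ on $[0,2]$, the number $\ell:=2\pi/\delta$ depends only on $f$, $p$
and $N$.

Assume $L>k\ell$. Let $r_0:=(R_1+R_2)/2$, and let $e(u):=E(r_0)$, which is a
continuous function on $S$. On $[r_0,R_2]$ we have $\mu\le m\le1$. If $e(u)=c$,
the two monotonicity properties in Lemma~\ref{lem:energy} give $(u,u')\in A$ on
this interval, so that $\theta'\ge\delta$ there by \eqref{theta}. Thus
\begin{equation}\label{middle}
e(u)=c\quad\Longrightarrow\quad\Theta(u)\ge\delta L/2>k\pi.
\end{equation}

Choose $\alpha\in(0,e^{-KL})$ with $F(\alpha e^{KL})>c$. By \eqref{bounds} and
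(A), every shot from $\alpha$ has $e>c$ and $\Theta<\pi/2$.

By \eqref{near1} and the hypothesis at $s=1$, we can choose $\beta\in(\alpha,1)$
such that $F(\beta)<c$ and $|f(u)|\le|u-1|^{p-1}/(2L^p)$ for every shot $u$ from
$\beta$. For such a shot let $d:=\|u-1\|_\infty>0$. The equation $u=\beta+Tu$ gives
$|u'|^{p-1}\le\frac12(d/L)^{p-1}$. Hence $\max u-\min u<d$, and $u-1$ cannot
vanish. So every shot from $\beta$ has $e<c$ and $\Theta<\pi/2$.

For $j=1,\dots,k$ define
\[
h_\pm:=\max\{\Theta-j\pi,\ \pm(c-e)\}.
\]
Both $h_+$ and $-h_-$ satisfy the hypotheses of Lemma~\ref{lem:ivt}, so $h_\pm$
vanishes at some shot $u_j^\pm$. Then $\Theta(u_j^\pm)\le k\pi$, and
\eqref{middle} excludes $e(u_j^\pm)=c$. It follows that
\[
\Theta(u_j^\pm)=j\pi,\qquad e(u_j^-)<c<e(u_j^+).
\]
In particular $u_j^+\ne u_j^-$, and (B) concludes the proof.
\end{proof}

\section{Final comments and an open problem}\label{sec:final}
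It was suggested in \cite[Remark 1.1]{BCN} that the differentiability of $f$ could
be dispensed with, and Theorems~\ref{th:main} and~\ref{th:main2} confirm this. The
gain is clearest for $1<p<2$, where differentiability at $s=1$ is incompatible with
\eqref{f1}. For instance, Theorem~\ref{th:main} applies to
$f(s)=\lambda s^{p-1}\varphi_p(s-1)$ for every $p>1$ and every
$\lambda>\lambda_{k+1}^\rad$.

As in \cite{BCN}, all the solutions found here satisfy $u(R_1)<1$. This is what
gives $E\le F(0)$ in Lemma~\ref{lem:energy} and makes the behavior of $f$ at
infinity irrelevant. Solutions with $u(R_1)>1$ are constructed in \cite{BCN2} in
annuli and, for subcritical $f$, in balls. Our argument does not address their
existence in a ball for general supercritical $f$, a question left open there.

\end{document}
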